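\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\pv}{\mathrm{P}\!\!\int}

\begin{document}
\title{\bf The Osterwalder--Schrader Problem for the\\
Self-dual $\Phi^4$ Matrix Model\\ on Four-dimensional Moyal Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
At infinite noncommutativity, the matrix model with action
$\mathrm{Tr}(E\Phi^2+\frac{\lambda}{4}\Phi^4)$ yields Euclidean invariant
Schwinger functions on $\R^4$. We decide their reflection positivity.
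For $-1/\pi\le\lambda<0$ the two-point function has a positive
K\"all\'en--Lehmann measure with an isolated mass shell. This proves the
Stieltjes conjecture of Grosse and Wulkenhaar. Below $-1/\pi$ every
continuum limit is constant. The four-point function violates reflection
positivity for all $0<|\lambda|\le1/\pi$.
\end{abstract}

\section{Introduction}\label{s1}

Let $\Phi$ be a Hermitian matrix, $E$ a diagonal matrix, $V>0$, and
$\lambda$ a real coupling constant. We consider the action
\begin{align}
S=V\,\mathrm{Tr}\Big(E\Phi^2+\frac{\lambda}{4}\Phi^4\Big).\label{action}
\end{align}
Grosse and Sako \cite{GS} related its partition function to a system of
independent harmonic oscillators. If $E$ has the eigenvalues
$n/\sqrt V+\mu_{\rm bare}^2/2$ with multiplicity $n+1$, then
(\ref{action}) is the self-dual $\Phi^4$ theory on four-dimensional Moyal
space \cite{GW05}. A principal motivation for solving this model has been
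the possibility that its limit $V\to\infty$ is an interacting relativistic
field theory in four dimensions. This paper settles that question for the
known solution.

In the limit $V\to\infty$ with $n/\sqrt V\le\Lambda$, the two-point
function $g(a,b)$ obeys the closed Schwinger--Dyson equation \cite{GW14}
\begin{align}
\Big(a+b+\mu_{\rm bare}^2+\lambda\int_0^\Lambda t\,g(a,t)\,dt\Big)g(a,b)
=1+\lambda\int_0^\Lambda t\,\frac{g(t,b)-g(a,b)}{t-a}\,dt .\label{SD}
\end{align}
For $\lambda<0$ this equation is taken as the definition of the model, as
in \cite{GWnum}. By a \emph{solution} we mean a symmetric, positive,
H\"older continuous function on $[0,\Lambda]^2$. Its renormalized mass is
\begin{align}
M^2:=\mu_{\rm bare}^2+\lambda\Lambda+\lambda\int_0^\Lambda t\,g(0,t)\,dt .
\label{mass}
\end{align}
Let $g_n$ be solutions with $\Lambda_n\to\infty$ and
$M_n^2\to M^2\in(0,\infty)$. Suppose that the functions $g_n/g_n(0,0)$ are
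bounded in $C^\alpha$ on bounded sets, for some $\alpha\in(0,1)$, and
converge to a positive function $G$. Then we call $G$ a \emph{continuum
limit}.

Grosse, Hock and Wulkenhaar \cite{GHW1,GHW2} found the renormalized
two-point function explicitly. For $|\lambda|\le1/\pi$ put
\begin{align}
\nu:=-\frac{\arcsin(\pi\lambda)}{\pi},\qquad
R(z):=\int_1^zP_\nu(t)\,dt
=(z-1)\,{}_2F_1\Big(-\nu,1+\nu;2;\frac{1-z}{2}\Big),\label{R}
\end{align}
where $P_\nu$ is the Legendre function. Their solution is the symmetric
function $G_\lambda$ with $G_\lambda(0,0)=1$ and
\begin{align}
\partial_a\log G_\lambda(a,b)=\mathcal C(a,b):=\frac1{2\pi i}
\int_{-i\infty}^{i\infty}\frac{R'(s)\,ds}{(a-R(-s))(R(s)-b)} .\label{G}
\end{align}
This is the derivative of the formula in \cite[Theorem 1]{GHW2}, with the
free scale set to $\mu^2=2$ and with $R(z)=J(z-1)$.

The Schwinger functions on $\R^4$ were computed in \cite{GW13}. Writing
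$G=G_\lambda$, the first two are
\begin{align}
S_2(x_1,x_2)&=\int\frac{d^4p}{(2\pi)^4}\,e^{ip(x_1-x_2)}\,
G\big(\tfrac{p^2}2,\tfrac{p^2}2\big),\label{S2}\\
S_4(x_1,\dots,x_4)&=\sum_{\{ij|kl\}}
\big\{T(x_i-x_j,x_k-x_l)+W(x_i+x_j-x_k-x_l)\big\}.\label{S4}
\end{align}
The sum runs over the three pairings of $\{1,2,3,4\}$. The term $T$
consists of the disconnected part and the part with two boundary
components. It is the Fourier transform of a function of $p^2$ and $q^2$.
We only use that it is a tempered distribution which is $O(4)$-invariant
in each argument separately. The term $W$ comes from the planar four-point
function of \cite{GW14} at equal indices:
\begin{align}
W(x)=c_4\int d^4p\;e^{ipx}\,G_4\big(\tfrac{p^2}2\big),\qquad
G_4(a)=-\lambda\,G^2\,\partial_a\partial_b\log G\,\big|_{b=a},\label{W}
\end{align}
with a constant $c_4>0$.

These functions are symmetric and Euclidean invariant. The decisive
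Osterwalder--Schrader axiom \cite{OS}, reflection positivity, was left open
in \cite{GW13}. It is shown there that $S_2$ is reflection positive if and
only if $a\mapsto G(a,a)$ is a \emph{Stieltjes function}, that is, of the
form $\int_0^\infty d\rho(t)/(a+t)$ with a positive measure $\rho$. On
numerical evidence, Grosse and Wulkenhaar \cite{GWnum} conjectured that
$G(a,a)$ and $G(a,0)$ are Stieltjes functions for all negative $\lambda$
down to a critical coupling.

Our main result is the following.

\begin{theorem}\label{main}
\begin{enumerate}
\item[\rm(i)] Let $-1/\pi\le\lambda<0$. Then $G_\lambda$ is a continuum
limit, and $G_\lambda(a,a)$ and $G_\lambda(a,0)$ are Stieltjes functions.
Hence $S_2$ is reflection positive. More precisely,
\begin{align}
G_\lambda\big(\tfrac{p^2}2,\tfrac{p^2}2\big)
=\frac{Z_0}{p^2+m^2}+\int_{m_*^2}^\infty\frac{\sigma(s)\,ds}{p^2+s},
\label{KL}
\end{align}
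where $Z_0>0$ and $\sigma$ is continuous and strictly positive on
$(m_*^2,\infty)$. With $\beta$ the unique zero of $P_\nu$ in $(-1,0)$,
\[
m^2=2\int_0^1P_\nu(t)\,dt,\qquad m_*^2=2\int_\beta^1P_\nu(t)\,dt,\qquad
0<m^2<m_*^2<2m^2 .
\]
As $p\to\infty$, (\ref{KL}) is asymptotic to a positive multiple of
$|p|^{-2+2\nu}$.
\item[\rm(ii)] For $0<\lambda\le1/\pi$, $S_2$ is not reflection positive.
\item[\rm(iii)] For $0<|\lambda|\le1/\pi$, $S_4$ is not reflection
positive.
\item[\rm(iv)] For $\lambda<-1/\pi$, every continuum limit is identically
equal to $1$.
\end{enumerate}
\end{theorem}

Thus the conjecture holds, with critical coupling $-1/\pi$. Nevertheless
the Schwinger functions built from $G_\lambda$ belong to a Wightman theory
only in the free case $\lambda=0$.

\section{Schwinger--Dyson Equation}\label{s2}

Let $\HH:=\{\re z\ge0\}$ and $\C_+:=\{\im z>0\}$. Contour integrals in
$s$ run upwards along $i\R$. The letter $C$ denotes varying positive
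constants.

We use the following classical facts \cite[Ch.~3]{Erd}. The function
$P_\nu$ is holomorphic on $\C\setminus(-\infty,-1]$, satisfies
$P_\nu(1)=1$, and has at most a logarithmic singularity at $-1$. For
$x>1$,
\begin{align}
\im P_\nu(-x+i0)=\sin(\pi\nu)P_\nu(x),\qquad\text{hence}\qquad
\im R(-x+i0)=\pi\lambda R(x).\label{jump}
\end{align}
For $|z|>1$, $P_\nu$ is a combination of $z^\nu$ and $z^{-1-\nu}$ times
power series in $z^{-2}$, with a logarithm if $\nu=\pm\frac12$. So for
$0<\nu\le\frac12$ there is $\kappa>0$ such that
\begin{align}
R(z)=\kappa z^{1+\nu}+O(1),\qquad R'(z)\sim(1+\nu)\kappa z^\nu
\qquad(z\to\infty,\ |\arg z|\le\pi).\label{asym}
\end{align}
For $-\frac12\le\nu\le0$ we still have $R(z)\sim\kappa z^{1+\nu}$, with an
additional factor $\log z$ if $\nu=-\frac12$.

\begin{lemma}\label{leg}
For $|\nu|\le\frac12$ we have $\re P_\nu>0$ on $\HH$. For
$0<\nu\le\frac12$,
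\begin{align}
R(z)&=z-1+|\lambda|(z-1)^2\int_1^\infty\frac{R(t)\,dt}{(t+1)^2(t+z)},
\label{fred}\\
P_\nu(z)&=1+|\lambda|\int_1^\infty P_\nu(t)
\Big(\frac1{t+1}-\frac1{t+z}\Big)dt .\label{pick}
\end{align}
\end{lemma}

\begin{proof}
For $\re z>0$ we have Laplace's integral
$\pi P_\nu(z)=\int_0^\pi(z+\sqrt{z^2-1}\cos\phi)^\nu d\phi$. The numbers
$z\pm\sqrt{z^2-1}$ are reciprocal and have sum $2z$. Thus both lie in the
right half-plane, and so does the segment between them. This gives
\[
\pi\re P_\nu(z)\ge\cos\tfrac{\pi\nu}{2}
\int_0^\pi|z+\sqrt{z^2-1}\cos\phi|^\nu d\phi>0 ,
\]
and Fatou's lemma extends the bound to $\re z=0$. Formulas (\ref{fred})
and (\ref{pick}) follow from Cauchy's formula and (\ref{jump}), applied to
$(R(z)-z+1)/(z-1)^2$ and $(P_\nu(z)-1)/(z-1)$. Both functions are
$O(|z|^{\nu-1})$ at infinity.
\end{proof}

Equation (\ref{fred}) is the Fredholm equation of \cite{GHW2}. By
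Lemma~\ref{leg}, the difference quotient
\[
Q(z,s):=\frac{R(z)-R(s)}{z-s}
\]
has positive real part on $\HH^2$, because it is an average of $R'$. Hence
$R$ is injective on $\HH$. Moreover $\im R(iv)$ increases with $v$, so
$\Gamma:=R(i\R)$ is a graph $\{X(\xi)+i\xi:\xi\in\R\}$. The open right
half-plane is mapped onto the region to the right of $\Gamma$, which
contains $[0,\infty)$. Let $\mathcal K$ be the region to the left.

\begin{proposition}\label{area}
For $|\lambda|\le1/\pi$ and $a,b\ge0$,
\begin{align}
\log G_\lambda(a,b)=\frac1\pi\int_{\mathcal K}
\Big(\frac1{(a-\bar\zeta)(b-\zeta)}-\frac1{|\zeta|^2}\Big)d^2\zeta .
\label{exp}
\end{align}
As $a\to\infty$ we have $a\frac{d}{da}\log G_\lambda(a,a)\to\nu-1$. For
$\nu>0$ the error is $O(1/a)$.
\end{proposition}

\begin{proof}
On $i\R$ we have $R(-s)=\overline{R(s)}$. By Stokes' theorem,
\[
\mathcal C(a,b)=\frac1{2\pi i}\int_\Gamma
\frac{d\zeta}{(a-\bar\zeta)(\zeta-b)}
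=-\frac1\pi\int_{\mathcal K}\frac{d^2\zeta}{(a-\bar\zeta)^2(b-\zeta)} .
\]
Since $\mathcal K$ is invariant under conjugation, the right side of
(\ref{exp}) is symmetric in $a,b$, and (\ref{exp}) follows. On the diagonal
the line integral gives
\[
\frac{d}{da}\log G_\lambda(a,a)
=-\frac1\pi\int_\R\frac{d\xi}{(a-X(\xi))^2+\xi^2}.
\]
We have $X(\xi)=-|\xi|\tan\frac{\pi\nu}2+o(|\xi|)$, and for $\nu>0$ the
error is $O(1)$ by (\ref{asym}). Replace $\xi$ by $a\xi$. The remaining
claims follow from dominated convergence and
$\int_\R d\xi/\{(1+|\xi|\tan\frac{\pi\nu}2)^2+\xi^2\}=\pi(1-\nu)$.
\end{proof}

For $\lambda<0$ this proves the power law in Theorem~\ref{main}\,(i). For
$\lambda>0$ it gives $aG_\lambda(a,a)\to0$, which is impossible for a
nonzero Stieltjes function. This proves Theorem~\ref{main}\,(ii). We also
read off from (\ref{exp}) that
\begin{align}
\partial_a\partial_b\log G_\lambda\big|_{b=a}
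&=\frac1\pi\int_{\mathcal K}\frac{d^2\zeta}{|a-\zeta|^4}>0,\label{four}\\
\log\frac{G_\lambda(a,a)}{G_\lambda(a,0)^2}
&=\frac1\pi\int_{\mathcal K}
\Big|\frac1{a-\zeta}+\frac1\zeta\Big|^2d^2\zeta\ge0 .\label{cs}
\end{align}

For the rest of this section let $-1/\pi\le\lambda<0$. We show that
$G_\lambda$ is a continuum limit on this whole interval. The method of
solving (\ref{SD}) through a deformed variable is due to \cite{PW,GHW1}. We
give a direct proof, with estimates uniform in the cutoff.

\begin{lemma}\label{cut}
For each $L>1$ there are $c>0$, $d\in\R$ and a function
\begin{align}
R_L(z)=cz+d-\lambda\int_1^L\frac{R_L(t)\,dt}{t+z},\qquad R_L(1)=0,
\label{RL}
\end{align}
such that $\re R_L'\ge P_\nu(0)$ and $|R_L'(z)|\le C(1+|z|)^\nu$ on $\HH$,
with $C$ independent of $L$. As $L\to\infty$, we have $R_L\to R$ and
$R_L'\to R'$ on $\HH$, $R_L(-1)\to R(-1)$, and $R_L(L)\to\infty$.
\end{lemma}

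\begin{proof}
Put $e(z)=z-1$ and
$\mathcal T_Lf(z)=(z-1)^2\int_1^Lf(t)(t+1)^{-2}(t+z)^{-1}dt$. On functions
on $[1,\infty)$ this operator preserves positivity. Let $R_*$ be the
function (\ref{R}) for $\nu=\frac12$. Then $\mathcal T_\infty R_*\le\pi R_*$
by (\ref{fred}), and $R\le CR_*$ by (\ref{asym}). For $\pi|\lambda|<1$,
iteration of (\ref{fred}) therefore gives
$R=\sum_n|\lambda|^n\mathcal T_\infty^ne$ on $[1,\infty)$. Monotone
convergence in $|\lambda|$ extends this to $\pi|\lambda|=1$.

Define $R_L:=\sum_n|\lambda|^n\mathcal T_L^ne$. Then $e\le R_L\uparrow R$
on $[1,\infty)$. The equation $R_L=e+|\lambda|\mathcal T_LR_L$ continues
$R_L$ to complex $z$, and it yields the stated limits. Partial fractions
turn it into (\ref{RL}), with
\[
R_L'(z)=1+|\lambda|\int_1^LR_L(t)
\Big(\frac1{(t+1)^2}-\frac1{(t+z)^2}\Big)dt .
\]
On $\HH$ we have $|t+z|\ge t$. Together with $R_L\le R$ this gives
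$\re R_L'(z)\ge R_L'(0)\ge R'(0)$. The bracket is
$O(\min\{t^{-2},(1+|z|)t^{-3}\})$ and $R(t)\le Ct^{1+\nu}$, which gives the
upper bound.
\end{proof}

The next identity will be used for both $R$ and $R_L$. Put
\begin{align}
u(z,s):=\frac{\partial_zQ(z,s)}{Q(z,s)}
=\frac{R'(z)}{R(z)-R(s)}-\frac1{z-s},\qquad
I(z,w):=\frac1{2\pi i}\int u(z,-s)\,u(s,w)\,ds .\label{uI}
\end{align}
Then
\begin{align}
R'(z)\,\mathcal C(R(z),R(w))=\frac1{2\pi i}\int
\Big(u(z,-s)+\frac1{z+s}\Big)\Big(u(s,w)+\frac1{s-w}\Big)ds .\label{split}
\end{align}
Here $u(z,-s)$ is holomorphic for $\re s\le0$, $u(s,w)$ is holomorphic for
$\re s\ge0$, and both are $O(1/|s|)$. If $\re z,\re w>0$, the two mixed
terms vanish on closing the contour, and so
\begin{align}
R'(z)\,\mathcal C(R(z),R(w))=I(z,w)-\frac1{z+w}.\label{CI}
\end{align}

\begin{proposition}\label{limit}
For $-1/\pi\le\lambda<0$, $G_\lambda$ is a continuum limit.
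\end{proposition}

\begin{proof}
Until the last paragraph of the proof, $Q$, $\Gamma$, $\mathcal K$ and
$\mathcal C$ are formed with $R_L$. Put $\Lambda=R_L(L)$ and
$\varphi=\log(Q/c)$. By (\ref{RL}), $\varphi(z,s)$ and its first
derivatives are $O((1+|z|)^{-1}(1+|s|)^{-1})$ on $\HH^2$. For $a=R_L(z)$
and $b=R_L(w)$ with $\re z,\re w>0$, define
\begin{align}
g(a,b):=\frac1{c(z+w)}\exp\Big(\frac1{2\pi i}
\int\varphi(z,-s)\,\partial_s\varphi(w,s)\,ds\Big),\qquad
y(a):=-R_L(-z).\label{gL}
\end{align}
Integration by parts shows that $g$ is symmetric. It is positive for
$a,b\ge0$, and $\partial_a\log g=\mathcal C$ by (\ref{CI}).

Fix $b$. The function $F(a):=(b+y(a))g(a,b)$ is holomorphic to the right
of $\Gamma$, except on $[0,\Lambda]$. There it has the jump
$2\pi i\lambda a\,g(a,b)$, with at most logarithmic singularities at the
ends. On $\Gamma$ we have $b+y(\zeta)=b-\bar\zeta\ne0$, so $j:=y'/(b+y)$
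is holomorphic near $\Gamma$. The substitution $s\to-s$ in (\ref{G}) gives
\[
\mathcal C(a,b)=\frac1{2\pi i}\int_\Gamma\frac{j(\zeta)\,d\zeta}{\zeta-a}.
\]
By Plemelj's formula, $F'/F=\mathcal C+j$ continues across $\Gamma$ to the
function given by this Cauchy integral on $\mathcal K$. Since $\mathcal K$
is simply connected, $F$ is holomorphic on $\C\setminus[0,\Lambda]$.

Near infinity $j$ is holomorphic and $O(1/\zeta)$. Shifting the ends of
the contour by a unit distance, we see that $F'/F$ is bounded there. Hence
$F(a)$ equals $a^ne^{c_0a}$ times a function that is holomorphic and
nonzero at infinity. By (\ref{gL}), $F(a)\to1$ as $a\to+\infty$. Thus
$c_0=n=0$, and Cauchy's formula yields
\begin{align}
(b+y(a))\,g(a,b)=1+\lambda\int_0^\Lambda\frac{t\,g(t,b)}{t-a}\,dt .
\label{lin}
\end{align}
Now let $b\to+\infty$. We have $y(b)=b-2d+O(1/b)$, so (\ref{lin}) with
$a,b$ exchanged gives
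\[
g(a,b)=\frac1b-\frac1{b^2}
\Big(a-2d+\lambda\int_0^\Lambda t\,g(a,t)\,dt\Big)+O(b^{-3}),
\]
locally uniformly in $a$. Inserting this into (\ref{lin}) and comparing
the terms of order $1/b$, we find
\[
y(a)=a-2d+\lambda\int_0^\Lambda t\,g(a,t)\,dt
+\lambda\int_0^\Lambda\frac{t\,dt}{t-a}.
\]
With this expression (\ref{lin}) becomes (\ref{SD}), where
$\mu_{\rm bare}^2=-2d$.

It remains to let $L\to\infty$. The renormalized mass is
$M^2=y(0)=-R_L(-1)$, and it tends to
$-R(-1)=2\sin(\pi\nu)/(\pi\nu(1+\nu))>0$. For $a\ge0$, Lemma~\ref{cut}
gives $|a-R_L(iv)|\ge P_\nu(0)\sqrt{1+v^2}$. So the integrand of
$\partial_a\log g$ is at most $C(1+|v|)^{\nu-2}$, uniformly in $L$ and in
$a,b\ge0$. Hence $\log g$ is uniformly Lipschitz, and
$g/g(0,0)\to G_\lambda$ by dominated convergence.
\end{proof}

\section{K\"all\'en--Lehmann Representation of $G_\lambda$}\label{s3}

In this section $0<\nu\le\frac12$, and we complete the proof of
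Theorem~\ref{main}\,(i). We continue $G=G_\lambda$ to a cut plane and then
compute its phase on the cut.

By (\ref{pick}), $P_\nu$ increases strictly on $(-1,\infty)$ and tends to
$-\infty$ at $-1$. Since $P_\nu(0)>0$, it has exactly one zero $\beta$
there, and $-1<\beta<0$. Put
\[
a_*:=R(\beta),\qquad a_0:=R(0),\qquad\text{so that}\qquad a_*<a_0<0 .
\]

\begin{lemma}\label{conf}
There is a domain $\Omega\supset\HH$ which $R$ maps conformally onto
$\C\setminus(-\infty,a_*]$. It is stable under conjugation and under
translations to the right. The inverse map $z(a)$ sends $\C_+$ into $\C_+$
and extends continuously to $\overline{\C_+}$. We have $z(a_*)=\beta$. For
$a<a_*$ the extension is smooth, and
\begin{align}
\re z(a)<0<\im z(a).\label{quad}
\end{align}
The closure $\overline\Omega$ does not meet $(-\infty,-1]$, and
$|\arg z|\le\frac{\pi}{1+\nu}+o(1)$ as $z\to\infty$ in $\overline\Omega$.
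\end{lemma}

\begin{proof}
By (\ref{pick}), $\im R'>0$ on the convex set $\C_+$. Hence $R$ is
injective on $\C_+$, and $x\mapsto\im R(x+iv)$ increases strictly for each
$v>0$. This function is positive at $x=0$ by Lemma~\ref{leg}, and it tends
to $-\infty$ as $x\to-\infty$ by (\ref{asym}). So it has a unique zero
$x(v)<0$, and
\[
\Omega_+:=\{z\in\C_+:\im R(z)>0\}=\{x+iv:\ v>0,\ x>x(v)\}.
\]
On $\overline{\C_+}$ the function $R$ is continuous and tends to infinity
at infinity. By (\ref{jump}), $\im R\le0$ on the real axis. Therefore
$R:\Omega_+\to\C_+$ is proper, and hence bijective. Let $\Omega$ be the
union of $\Omega_+$, its mirror image, and $(\beta,\infty)$. Since $R'>0$
on $(\beta,\infty)$, this set is open, and it is mapped bijectively onto
the cut plane.

Let $a_n\in\C_+$ tend to $a\le a_*$. Then $z(a_n)$ is bounded, and every
limit point $z\in\overline{\C_+}$ solves $R(z)=a$. On the real axis, $R$ is
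non-real on $(-\infty,-1)$, and $R>a_*$ on $[-1,\infty)\setminus\{\beta\}$.
So for $a<a_*$ the point $z$ lies in $\C_+$ and is unique. It has the form
$x(v)+iv$, which gives (\ref{quad}), and $R$ is locally invertible there.
For $a=a_*$ the point $z$ cannot lie in $\C_+$. Otherwise the values
$R(\beta+i\epsilon)$ with small $\epsilon>0$ would be taken twice in
$\C_+$. Thus $z=\beta$.

This proves the continuity, and it shows that
$\overline\Omega\cap\R=[\beta,\infty)$. The bound on $\arg z$ follows from
(\ref{asym}) and $\im R\ge0$ on $\overline{\Omega_+}$.
\end{proof}

\begin{lemma}\label{ubound}
On $\overline\Omega\times\HH$ the function $Q$ has no zeros, and
\[
|u(z,s)|+|u(s,z)|\le\frac{C}{1+|z|+|s|}.
\]
\end{lemma}

\begin{proof}
The map $R$ is conformal on $\Omega\supset\HH$, and $R(\partial\Omega)$ is
disjoint from $R(\Omega)$. Hence $Q\ne0$, and the bound holds on compact
sets. It remains to bound $r_nu$ along sequences for which
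$r_n:=|z_n|+|s_n|\to\infty$ and $(z_n,s_n)/r_n$ tends to some point
$(z,s)$. Put $R^{(n)}(\zeta)=r_n^{-1-\nu}R(r_n\zeta)$. Then $r_nu(z_n,s_n)$
and $r_nu(s_n,z_n)$ are the expressions (\ref{uI}) formed with $R^{(n)}$ at
the points $z_n/r_n$ and $s_n/r_n$.

Suppose $z\ne s$. By (\ref{asym}), the values and derivatives of $R^{(n)}$
at these points tend to those of $\kappa\zeta^{1+\nu}$. This includes a
limit point $0$, because $|R'(\zeta)|\le C(1+|\zeta|)^\nu$ on
$\overline\Omega$. Moreover $z^{1+\nu}\ne s^{1+\nu}$, since
$|\arg z|\le\frac\pi{1+\nu}$ and $|\arg s|\le\frac\pi2$. So both
expressions converge.

Suppose $z=s$. This point is nonzero, and
$R^{(n)}\to\kappa\zeta^{1+\nu}$ uniformly near it. The difference
quotients then converge, together with their derivatives, to a function
that does not vanish at $(z,z)$. Again both expressions converge.
\end{proof}

By Lemma~\ref{ubound}, $I(z,w)$ is holomorphic on $\Omega^2$, and bounded
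and continuous on $\overline\Omega{}^2$. It is real for real arguments.
Integrating (\ref{CI}), we obtain with $z=z(a)$
\begin{align}
G(a,a)=\frac1z\exp\Big(2\int_1^zI(\zeta,\zeta)\,d\zeta\Big),\qquad
G(a,0)=\frac2{z+1}\exp\Big(\int_1^zI(\zeta,1)\,d\zeta\Big).\label{cont}
\end{align}
These formulas continue both functions to $\C\setminus(-\infty,a_*]$, with
no zeros and with continuous boundary values. The only singularity off the
cut is a simple pole of $G(a,a)$ at $a_0$, and its residue is positive.

The sign of the spectral density is decided by the odd part of $R$.

\begin{lemma}\label{odd}
The function $Y(z):=R(z)-R(-z)$ has positive real part for $\re z>0$,
$\im z\ne0$.
\end{lemma}

\begin{proof}
The derivative $Y'(z)=P_\nu(z)+P_\nu(-z)$ is an even solution of Legendre's
equation. It therefore equals
$2P_\nu(0)\,{}_2F_1(-\frac\nu2,\frac{1+\nu}2;\frac12;z^2)$. Termwise
integration and Euler's integral give
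\begin{align*}
Y(z)&=2P_\nu(0)\,z\;{}_2F_1\Big(-\frac\nu2,\frac{1+\nu}2;\frac32;z^2\Big)\\
&=C\int_0^1t^{\frac{\nu-1}2}(1-t)^{-\frac\nu2}\;
z\,(1-tz^2)^{\frac\nu2}\,dt .
\end{align*}
If $0<\arg z<\frac\pi2$, then $-\pi<\arg(1-tz^2)<0$. The argument of the
integrand thus lies in $(-\frac{\pi\nu}2,\frac\pi2)$. The lower quadrant
follows by conjugation.
\end{proof}

Let $\theta(a)$ and $\theta_0(a)$ be the arguments of $G(a,a)$ and $G(a,0)$
on $\C_+$, normalized to vanish on the positive axis. Both are harmonic.

\begin{proposition}\label{phase}
On the real axis, $\theta=0$ for $a>a_0$, $\theta=-\pi$ for $a_*\le a<a_0$,
and $\theta_0=0$ for $a\ge a_*$. For $a<a_*$,
\begin{align}
\theta(a)=-\pi-2\Arg Y(-z(a)),\qquad
\theta_0(a)=-\Arg\big(-R(-z(a))\big),\label{theta}
\end{align}
and both numbers lie in $(-\pi,0)$.
\end{proposition}

\begin{proof}
The values for $a\ge a_*$ are read off from (\ref{cont}). Let $a<a_*$ and
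$z=z(a)$. By (\ref{quad}), $-z$ lies in the open fourth quadrant, so
$\im R(-z)<0$. Since $R(z)=a$ is real, also $\im Y(-z)<0$. With
Lemma~\ref{odd} we get
\begin{align}
-\frac\pi2<\Arg Y(-z)<0,\qquad 0<\Arg(-R(-z))<\pi .\label{args}
\end{align}

We evaluate (\ref{split}) again, now with $\re z<0$. This time the mixed
terms have residues. For $w=z$ and for $w=1$ we obtain
\begin{align*}
R'(z)\,\mathcal C(a,a)&=I(z,z)+u(z,-z)-u(-z,z)+\frac1{2z}
=I(z,z)-\frac1{2z}+\frac{Y'(z)}{Y(z)},\\
R'(z)\,\mathcal C(a,0)&=I(z,1)-u(-z,1)
=I(z,1)-\frac1{z+1}-\frac{R'(-z)}{R(-z)} .
\end{align*}
Here $\mathcal C$ is the integral (\ref{G}) itself, evaluated at the point
$a\in\mathcal K$. Comparison with (\ref{cont}) gives, on the upper edge of
the cut,
\begin{align*}
\frac{d}{da}\log\big(Y(-z)^2\,G(a,a)\big)&=2\,\mathcal C(a,a),\\
\frac{d}{da}\log\big(-R(-z)\,G(a,0)\big)&=\mathcal C(a,0).
\end{align*}
The right sides are real, by the symmetry of the contour under
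conjugation. Hence $\theta+2\Arg Y(-z)$ and $\theta_0+\Arg(-R(-z))$ are
constant for $a<a_*$. At $a_*$ we have $z=\beta$, $Y(-\beta)>0$ and
$-R(-\beta)>0$. So the constants are $-\pi$ and $0$. This proves
(\ref{theta}), and the bounds follow from (\ref{args}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,{\rm(i)}]
Each $z\in\Omega$ is joined to $1$ inside $\Omega$ by a vertical and a
horizontal segment. Since $I$ is bounded, (\ref{cont}) and (\ref{asym})
show that $\theta$ and $\theta_0$ are $O(1+|a|^{1/(1+\nu)})$ on $\C_+$. The
exponent is less than $1$, so the Phragm\'en--Lindel\"of principle applies.
With Proposition~\ref{phase} it gives $-\pi<\theta,\theta_0<0$ on $\C_+$.

Thus $-G(a,a)$ and $-G(a,0)$ map $\C_+$ into itself. They are real and
holomorphic on $(a_0,\infty)$. They tend to $0$ as $a\to+\infty$, by
Proposition~\ref{area} and (\ref{cs}). By the Nevanlinna representation
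\cite[Chs.~6, 7]{SSV}, both $G(a,a)$ and $G(a,0)$ have the form
$\int d\rho(t)/(a-t)$ with a positive measure $\rho$ on $(-\infty,a_0]$.
They are therefore Stieltjes functions.

For $G(a,a)$, Stieltjes inversion shows that $\rho$ consists of an atom at
$a_0$ and a continuous density on $(-\infty,a_*]$. With $p^2=2a$ this is
(\ref{KL}), where $m^2=-2a_0$, $m_*^2=-2a_*$, and
\begin{align}
Z_0=2P_\nu(0)\,e^{-2\int_0^1I(\zeta,\zeta)d\zeta},\qquad
\sigma(-2a)=\frac1\pi\,|G(a,a)|\,|\sin\theta(a)| .\label{sigma}
\end{align}
The density is strictly positive by Proposition~\ref{phase}. Finally,
$P_\nu$ is positive and increasing on $(\beta,1)$, and $|\beta|<1$. So
$0<\int_\beta^0P_\nu<\int_0^1P_\nu$, which means $m^2<m_*^2<2m^2$. The
other assertions were proved in Propositions~\ref{area} and~\ref{limit}.
\end{proof}

\section{From the Four-point Function to a Negative Norm}\label{s4}

Let $\vartheta(x^0,\vec x)=(-x^0,\vec x)$ and $e_0=(1,\vec0)$. Let $f(x,y)$
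be a real symmetric test function supported in $x^0,y^0>0$, $x^0\ne y^0$.
Reflection positivity requires
\begin{align}
\langle f,f\rangle:=\int f(\vartheta x_1,\vartheta x_2)\,f(x_3,x_4)\,
S_4(x_1,x_2,x_3,x_4)\,dx_1\cdots dx_4\ \ge0 .\label{RP}
\end{align}
We shall move $f$ far into the future. The following lemma then removes the
term $T$, whose explicit form is not needed.

\begin{lemma}\label{decay}
Let $T(u,v)$ be a tempered distribution on $\R^4\times\R^4$ that is
$O(4)$-invariant in each argument. Then there is an integer $n$ such that,
for all $\Psi\in C_c^\infty(\R^8)$,
\[
\lim_{t\to\infty}\big\langle(\partial_{u^1}-\partial_{v^1})^{2n}T,\
\Psi(\cdot+te_0,\cdot+te_0)\big\rangle=0 .
\]
\end{lemma}

\begin{proof}
On the set $u^0,v^0<0$ put $D_u=(u^0)^{-1}\partial_{u^0}$ and
$D_v=(v^0)^{-1}\partial_{v^0}$. Rotation invariance gives
$\partial_{u^1}T=u^1D_uT$ and $\partial_{v^1}T=v^1D_vT$. Every
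$D_u^jD_v^lT$ satisfies the same relations. So each derivative either
produces a factor $u^1D_u$ or $v^1D_v$, or lowers the degree of the
polynomial prefactor. Among $2n$ derivatives, at most $n$ can lower the
degree. Therefore
\[
(\partial_{u^1}-\partial_{v^1})^{2n}T
=\sum_{n\le j+l\le2n}p_{jl}(u^1,v^1)\,D_u^jD_v^lT
\]
with polynomials $p_{jl}$. We transpose these operators onto the
translated test function. The result is supported in a ball of fixed radius
at distance $O(t)$ from the origin, and all its derivatives are
$O(t^{-n})$. Since $T$ is tempered, the pairing is $O(t^{r-n})$, where $r$
depends only on $T$. Any $n>r$ will do.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,{\rm(iii)}]
Take $n$ from Lemma~\ref{decay}. Choose nonzero real functions
$\chi_+,\chi_-\in C_c^\infty(\R\setminus\{0\})$, with $\chi_+$ even and
$\chi_-$ odd. Choose a nonzero real radial function
$\psi\in C_c^\infty(\R^3)$. Put
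\[
k_+(u)=\partial_{u^1}^{2n}\big(\chi_+(u^0)\,u^1u^2\,\psi(\vec u)\big),
\qquad
k_-(u)=\partial_{u^1}^{2n}\big(\chi_-(u^0)\,u^1\,\psi(\vec u)\big),
\]
where the superscripts on $u$ label components. Both functions are
nonzero, even under $u\to-u$, and odd under $u^1\to-u^1$. They satisfy
$k_\pm(\vartheta u)=\pm k_\pm(u)$. With a real $\phi\in C_c^\infty(\R^4)$
of integral $1$, define
\[
f_t^\pm(x,y):=k_\pm(x-y)\,\phi\Big(\frac{x+y}2-te_0\Big).
\]
For large $t$ these functions are admissible in (\ref{RP}). We go through
the terms of (\ref{S4}).

Both terms of the pairing $\{12|34\}$ are unchanged when the component
$(x_1-x_2)^1$ changes sign at fixed $x_1+x_2$. Since $k_\pm$ is odd under
this change, they contribute zero.

The terms $T(x_1-x_3,x_2-x_4)$ and $T(x_1-x_4,x_2-x_3)$ give equal
contributions. We write the derivatives contained in $k_\pm(x_3-x_4)$ as
$2^{-2n}(\partial_{x_3^1}-\partial_{x_4^1})^{2n}$ and move them onto $T$.
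The contribution then has the form considered in Lemma~\ref{decay}, with
$2t$ in place of $t$. So it tends to zero.

The two remaining terms are $W(u+v)+W(u-v)$, where $u=x_1-x_2$ and
$v=x_3-x_4$. They do not depend on the two centres, and hence not on $t$.
By (\ref{W}),
\[
\lim_{t\to\infty}\langle f_t^\pm,f_t^\pm\rangle
=\pm2c_4\int d^4p\;G_4\big(\tfrac{p^2}2\big)\,|\hat k_\pm(p)|^2 .
\]
By (\ref{four}), $G_4$ is everywhere nonzero and has the sign of
$-\lambda$. Hence (\ref{RP}) fails for $f_t^+$ if $\lambda>0$, and for
$f_t^-$ if $\lambda<0$, once $t$ is large.
\end{proof}

\section{Continuum Limits for $\lambda<-1/\pi$}\label{s5}

Now let $\delta:=\log(\pi|\lambda|)>0$ and $\lambda<0$. No ansatz for the
solution is made in this section. Equation (\ref{SD}) is covariant under a
common rescaling of $a$, $b$, $\Lambda$, $\mu_{\rm bare}^2$ and $1/g$, so
we may assume $M^2=1$. For a solution $g$ and $0<t<\Lambda$ put
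\begin{align*}
h(t)&:=t+\mu_{\rm bare}^2+\lambda\int_0^\Lambda s\,g(t,s)\,ds
+\lambda\,\pv_0^\Lambda\frac{s\,ds}{s-t},&
\gamma(t)&:=h(t)+i\pi|\lambda|t,\\
\tau_b(t)&:=\Arg(b+\gamma(t))\in(0,\pi)\quad(b\ge0),&
\ell(t)&:=\log\frac{|\gamma(t)|}{t}.
\end{align*}
We abbreviate $\tau=\tau_0$. Since $\gamma(0)=M^2=1$, we have
$\tau_b(t)=O(t)$ near $0$. The assumption on $\lambda$ enters only through
\begin{align}
\ell=\delta-\log\sin\tau\ \ge\ \delta>0 .\label{ell}
\end{align}

We first recall the angle representation of \cite{GW14,GWnum}. For
$0\le b\le\Lambda$ let
$F_b(\zeta)=1+\lambda\int_0^\Lambda s\,g(s,b)\,ds/(s-\zeta)$. Equation
(\ref{SD}) says that $F_b(t-i0)=(b+\gamma(t))\,g(t,b)$. Its case $a=0$
gives
\begin{align}
F_b(\zeta)=(1+b)\,g(0,b)
+\lambda\zeta\int_0^\Lambda\frac{g(s,b)}{s-\zeta}\,ds .\label{sub}
\end{align}
These two expressions show that $F_b>0$ on $\R\setminus[0,\Lambda]$, that
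$\im F_b>0$ in the lower half-plane, and that $F_b(\infty)=1$. Hence
$\log F_b(\zeta)=-\frac1\pi\int_0^\Lambda\tau_b(t)\,dt/(t-\zeta)$. In
particular,
\begin{align}
\log\big((1+b)g(0,b)\big)&=-\frac1\pi\int_0^\Lambda\frac{\tau_b(t)}t\,dt,&
\log\big(|\gamma(b)|g(b,0)\big)&=-\frac1\pi\,\pv_0^\Lambda
\frac{\tau(t)}{t-b}\,dt .\label{angle}
\end{align}

\begin{lemma}\label{mellin}
For $0<\epsilon\le\frac12$,
\begin{align}
\int_0^\Lambda\Big(\log\frac{|\gamma(t)|}{1+t}
-\frac{\tau(t)}\pi\,\frac{1-e^{-\epsilon\ell(t)}}\epsilon\Big)
\frac{dt}{t^{1+\epsilon}}\le0 .\label{ineq}
\end{align}
\end{lemma}

\begin{proof}
For $b>0$ define
\begin{align*}
A(b)&:=\frac1\pi\,\pv_0^\Lambda
\Big(\frac{\tau_b(t)}t-\frac{\tau(t)}{t-b}\Big)dt\\
&\phantom{:}=\frac1\pi\int_0^\Lambda\frac{\tau_b(t)-\tau(t)}t\,dt
-\frac b\pi\,\pv_0^\Lambda\frac{\tau(t)\,dt}{t\,(t-b)} .
\end{align*}
By (\ref{angle}) and $g(0,b)=g(b,0)$, we have
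$A(b)=\log(|\gamma(b)|/(1+b))$ for $b<\Lambda$. For $b>\Lambda$ the first
expression shows $A(b)\ge0$.

We integrate the second expression against $b^{-1-\epsilon}db$. Note that
$\tau_b-\tau=\im\log(1+b/\gamma)$, and
\[
\int_0^\infty\log\Big(1+\frac b\gamma\Big)\frac{db}{b^{1+\epsilon}}
=\frac{\pi\gamma^{-\epsilon}}{\epsilon\sin\pi\epsilon},\qquad
\pv_0^\infty\frac{b^{-\epsilon}\,db}{t-b}
=-\pi t^{-\epsilon}\cot\pi\epsilon .
\]
In the first term the integrations may be exchanged because
$\tau_b-\tau\le0$. In the second term we use the skew-adjointness of the
Hilbert transform. This is allowed because $\tau(t)/t$ is bounded with
compact support, and $b^{-\epsilon}\in L^p+L^q$ for some $1<p,q<\infty$.
The result is
\[
\int_0^\Lambda\log\frac{|\gamma(t)|}{1+t}\,\frac{dt}{t^{1+\epsilon}}
\le\int_0^\infty\frac{A(b)\,db}{b^{1+\epsilon}}
=\int_0^\Lambda\Big(\tau\cot\pi\epsilon
-e^{-\epsilon\ell}\frac{\sin\epsilon\tau}{\epsilon\sin\pi\epsilon}\Big)
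\frac{dt}{t^{1+\epsilon}} .
\]
Now (\ref{ineq}) follows from
$\sin\epsilon\tau\ge\epsilon\tau\cos\pi\epsilon$,
$\cot\pi\epsilon\le1/(\pi\epsilon)$ and $\ell>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,{\rm(iv)}]
Let $G_n=g_n/g_n(0,0)\to G$ be a continuum limit, rescaled so that
$M_n^2=1$. Put
\[
K_n(b):=|\lambda|\int_1^{\Lambda_n}G_n(s,b)\,\frac{ds}s,\qquad
K_n:=K_n(0).
\]
Fix $b\ge0$ and $t_1\ge1$. The real part of (\ref{sub}) gives, uniformly
for $0<t\le t_1$,
\begin{align}
(b+h_n(t))\,G_n(t,b)=(1+b)G_n(0,b)-tK_n(b)(1+o(1))+O(t+t|\log t|).
\label{hn}
\end{align}
Indeed, the part $s\le2t_1$ of the principal value is $O(1+|\log t|)$ by
the H\"older bound. For $s>2t_1$, replacing $1/(s-t)$ by $1/s$ costs at
most $2t_1\int G_n(s,b)s^{-2}ds$. Splitting this integral at a large fixed
point shows that it is $O(1)+o(K_n(b))$.

\smallskip\noindent
\emph{Step 1: $K_n\to\infty$.}
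Suppose that $K_n$ is bounded along a subsequence. Then (\ref{hn}) gives
$\gamma_n(t)=1+O(t^\alpha)$ on $(0,1]$, uniformly in $n$. Together with
$|\gamma_n(t)|\ge t$, this implies on $(0,1]$ that
\[
\log|\gamma_n|\ge-Ct^\alpha,\qquad\tau\le Ct,\qquad\ell\le C+|\log t| .
\]
So the bracket in (\ref{ineq}) is at least $-Ct^\alpha$ there. For $t\ge1$
we have $\log(|\gamma_n|/(1+t))\ge\ell-1/t$. Hence, for all
$\epsilon\le\alpha/2$ and with $C$ independent of $n$ and $\epsilon$,
\begin{align}
\int_1^{\Lambda_n}B_\epsilon(t)\,\frac{dt}{t^{1+\epsilon}}\le C,\qquad
B_\epsilon:=\ell-\frac\tau\pi\,\frac{1-e^{-\epsilon\ell}}\epsilon .
\label{B}
\end{align}
Fix $\ell_0>0$ and let $\epsilon\ell_0\le1$. Where $\ell\le\ell_0$,
(\ref{ell}) gives
\[
B_\epsilon\ge\Big(1-\frac\tau\pi\Big)\ell\ge\frac{\sin\tau}\pi\,\delta
\ge|\lambda|\,\delta\,e^{-\ell_0}.
\]
Where $\ell\ge\ell_0$, we have
$B_\epsilon\ge\ell_0-(1-e^{-\epsilon\ell_0})/\epsilon\ge\epsilon\ell_0^2/3$.
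For small $\epsilon$, therefore, $B_\epsilon\ge\epsilon\ell_0^2/3$
everywhere. Letting $n\to\infty$ in (\ref{B}) gives $\ell_0^2\le3C$. This
is a contradiction, since $\ell_0$ was arbitrary.

\smallskip\noindent
\emph{Step 2: $G(0,b)=1$.}
By (\ref{angle}),
\begin{align}
\log\big((1+b)G_n(0,b)\big)
=\frac1\pi\int_0^{\Lambda_n}(\tau-\tau_b)\,\frac{dt}t,\qquad
\tau-\tau_b=\int_0^b\frac{\pi|\lambda|t\,db'}{|b'+\gamma_n(t)|^2}.
\label{G0b}
\end{align}
The range $t\ge t_1$ contributes at most $b/t_1$. For $t\le t_1$ put
$x=K_nt$. Then (\ref{hn}) reads $h_n(t)G_n(t,0)=1-x+o(1+x)$.

For $x\le\frac12$ we have $\tau\le Ct$. For $x\ge x_1$, with $x_1>1+b$
large and fixed, we have $|b'+h_n|\ge x/C$ for $0\le b'\le b$. Each of
these two ranges contributes $O(1/K_n)$. For $\frac12\le x\le x_1$,
$\gamma_n$ tends to $1-x$ from the upper half-plane. So $\tau-\tau_b$ tends
boundedly to $\pi$ on $1<x<1+b$, and to $0$ outside the closure of this
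interval. This range contributes $\log(1+b)+o(1)$. Letting $n\to\infty$
and then $t_1\to\infty$ in (\ref{G0b}), we obtain $G(0,b)=1$.

\smallskip\noindent
\emph{Step 3.}
For fixed $t>0$ we have $h_n(t)/K_n\to-t/G(t,0)$. Dividing (\ref{hn}) by
$K_n$, we find that $K_n(b)/K_n\to G(t,b)/G(t,0)$. So this ratio does not
depend on $t$, and $G(t,b)=G(t,0)G(0,b)=1$.
\end{proof}

\section{Discussions and Remarks for $\lambda=-1/\pi$}\label{s6}

The closest earlier result concerns the cubic model. There Grosse, Sako
and Wulkenhaar \cite{GSW} proved reflection positivity of the two-point
function in four and six dimensions, and left the higher functions open.
For the quartic model, the obstruction in Theorem~\ref{main}\,(ii) was
observed in perturbation theory in \cite{GW13}. The same paper pointed out
that clustering fails. Section~\ref{s4} shows that the non-clustering term
$W$ also destroys positivity. The argument does not depend on $T$ or on the
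size of $c_4$, so it cannot be avoided by rescaling the connected
functions with nonzero factors.

If the connected functions beyond $S_2$ are discarded, then by
Theorem~\ref{main}\,(i) one obtains a generalized free Wightman field. It
has a mass gap and short-distance scaling dimension $1+\nu$. Its continuum
begins below $2m^2$, so it cannot be explained by scattering states of the
particle of mass $m$. The power law also distinguishes the model from the
planar wrong-sign theory of 't~Hooft and Rivasseau \cite{tH,Riv}, which is
asymptotically free.

Formula (\ref{exp}) identifies $1/G_\lambda$ with a normalized exponential
transform of the region $\mathcal K$. The continuation of such transforms
across analytic boundaries is due to Gustafsson and Putinar \cite{GP}.
Positivity of the spectral measure requires in addition the global
information of Lemmas~\ref{conf} and~\ref{odd}.

The statements (i)--(iii) concern $G_\lambda$, the branch which reduces to
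the free propagator at $\lambda=0$. We do not claim that it is the only
continuum limit for $|\lambda|\le1/\pi$. The range $\lambda>1/\pi$, where
$\nu$ is not real, is not treated here.

We close with the critical coupling. The numerical work \cite{GWnum} at
finite cutoff placed it near $-0.39$ and found $G(0,b)\approx1$ near $b=0$
below it. The constant function was shown in \cite{GWfix} to solve the
fixed point equation in the limit of infinite cutoff. It was noticed in
\cite{GHW2} that the hypergeometric solution ceases to be real below
$-1/\pi$. Theorem~\ref{main} shows that no other nonconstant continuum
limit exists there, so the transition is exactly at $-1/\pi$. The endpoint
itself belongs to the massive phase. In general
\begin{align}
m^2=2\int_0^1P_\nu(t)\,dt
=\frac{\sqrt\pi}{\Gamma(1-\frac\nu2)\,\Gamma(\frac{3+\nu}2)},\label{m}
\end{align}
where $\Gamma$ now denotes the Gamma function. At $\lambda=-1/\pi$ this
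gives $m^2\approx1.574$, compared with $m^2=2$ in the free theory, and the
propagator decays like $1/|p|$.

\appendix

\section{Appendix: Perturbative Check for the Spectral Density}

As a check, which is not used in the proofs, we compare (\ref{theta}) and
(\ref{sigma}) with perturbation theory. Expand (\ref{SD}) around
$1/(a+b+2)$ and subtract the mass and wave function divergences. This gives
\[
G(a,a)=\frac1{1+a+\lambda\Sigma(a)}+O(\lambda^2),\qquad
\Sigma(a):=(a+2)\log\Big(1+\frac a2\Big)-a .
\]
For $a<-2$ we have $\im\Sigma(a+i0)=\pi(a+2)$. The first-order density is
therefore
\begin{align}
\sigma(-2a)=-\lambda\,\frac{|a+2|}{(a+1)^2}+O(\lambda^2).\label{one}
\end{align}
The pole lies at $m^2=2+2\lambda(1-\log2)+O(\lambda^2)$, in agreement with
(\ref{m}).

On the other hand, (\ref{fred}) gives
$R(z)=z-1-\lambda\Sigma(z-1)+O(\lambda^2)$. For $\lambda<0$ and $a<-2$ we
find to leading order
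\[
\im z(a)=\pi|\lambda||a+2|,\qquad
\re Y(-z)=2|a+1|,\qquad
\im Y(-z)=-\pi|\lambda||a+2| .
\]
Then (\ref{theta}) yields
$\theta(a)=-\pi+\pi|\lambda||a+2|/|a+1|+O(\lambda^2)$. Inserting this and
$|G(a,a)|=1/|a+1|+O(\lambda)$ into (\ref{sigma}) reproduces (\ref{one}).

\end{document}
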